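\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ag}{\mathfrak a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Homogeneous locally strongly convex hypersurfaces]
{Classification of the locally strongly convex\\ homogeneous hypersurfaces in projective,\\ centroaffine and equiaffine geometry}
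\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the locally strongly convex hypersurfaces of $\R^{n+1}$ on which a group of projective transformations acts transitively. They are built from homogeneous convex cones or homogeneous Hessian domains, with two kinds of exceptions: a family which extends the surfaces of Enriques, and noncompact analogues of Cartan's isoparametric hypersurfaces in dimensions $3$, $6$, $12$ and $24$. We also classify the locally strongly convex, locally homogeneous hypersurfaces of centroaffine and of equiaffine geometry. As a consequence, the affine shape operator of such an equiaffine hypersurface has at most one nonzero eigenvalue, as conjectured by Dillen and Vrancken.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:1}

Let $M^n$, $n\ge2$, be a connected immersed hypersurface of $\R^{n+1}\subset\R P^{n+1}$. It is \emph{locally strongly convex} if its second fundamental form is definite. This property is preserved by the projective group, and hence by its centroaffine and equiaffine subgroups. With respect to any of these groups, $M$ is \emph{homogeneous} if it is an orbit of a connected Lie subgroup. It is \emph{locally homogeneous} if the infinitesimal transformations tangent to $M$ span every tangent space, in which case it is an open part of a homogeneous hypersurface. A locally strongly convex centroaffine hypersurface is \emph{elliptic} if it bends towards the origin, and \emph{hyperbolic} otherwise.

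The best understood examples are those with parallel cubic form. They were classified by Hu, Li and Vrancken \cite{HLV} in equiaffine geometry, and by Cheng, Hu and Moruz \cite{CHM} in centroaffine geometry; see also Hildebrand \cite{Hi}. They play the role of the symmetric spaces among the homogeneous ones.

The general problem of finding all homogeneous hypersurfaces goes back to Lie. For surfaces it is solved in each of the three geometries (cf. \cite{NS,DSV,LW}). In higher dimensions, Sasaki \cite{Sa} identified the homogeneous hyperbolic affine hyperspheres with the homogeneous convex cones. Dillen and Vrancken \cite{DV1} settled the locally strongly convex equiaffine case for $n=3$. They constructed examples in all dimensions and conjectured that the shape operator has at most one nonzero eigenvalue (cf. \cite{DV2,HLZ}). The quasi-umbilical case and the case $n=4$ are studied in \cite{HLZ,CV}. On the projective side, Ballas, Cooper and Leitner \cite{BCL} classified the convex orbits of abelian groups which arise from generalized cusps, and the four-dimensional convex cones with an orbit of codimension at most one are listed in \cite{VOCH}.

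In this paper, we solve the problem for locally strongly convex hypersurfaces of arbitrary dimension, with no assumption on the structure of the group.

To state the result, we recall the building blocks. A \emph{homogeneous cone} $(\Omega,G)$ is an open convex cone $\Omega$ containing no line, together with a transitive linear action of the identity component $G$ of a real algebraic group, which we assume to include the homotheties. These cones were classified by Vinberg \cite{Vi}. A \emph{power function} is a function $F>0$ on $\Omega$ which each $g\in G$ multiplies by a constant, and for which $-\ln F$ has positive definite Hessian. Block Gaussian elimination assigns to $y\in\Omega$ its \emph{pivots} $Y_1(y),\dots,Y_k(y)$, which lie in irreducible symmetric cones. Up to a constant factor, the power functions are the products $\prod(\det Y_i)^{a_i}$ with all $a_i>0$ (Proposition \ref{pr:cone}). Given a power function $F$, we consider the equations
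\begin{align}
&t+\langle\Theta(y)^{-1}z,z\rangle=F(y),\tag{A}\\
&t=F\big(y-Q(z)/t\big),\tag{B}\\
&|w|=F(y)\ \ (w\in\R^m,\ m\ge2),\quad\text{or}\quad |w|e^{\kappa\arg w}=F(y)\ \ (w\in\mathbb C),\tag{C}\\
&\langle Y_1(y)^{-1}w,w\rangle=F(y)\ \ (w\in\F^m).\tag{D}
\end{align}
Here $t\in\R$, $\kappa$ is a real constant, and $z$ lies in a $G$-module $Z$, possibly zero. The map $\Theta$, with values in $S^2Z$, is linear, equivariant and positive definite on $\Omega$. The map $Q$ is quadratic and equivariant, with $Q(z)\in\overline\Omega\setminus\{0\}$ for $z\ne0$. In (D) the pivot $Y_1$ is a Hermitian $m\times m$ matrix over $\F=\R,\mathbb C,\mathbb H$ with $m\ge2$, or over $\F=\mathbb O$ with $m=2$.

Finally, a \emph{homogeneous potential} is a function $\psi$ on a convex domain whose Hessian is positive definite and invariant under a transitive affine group. The structure of these was determined by Shima \cite{Sh}.

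\begin{theorem}\label{th:proj}
Let $M^n\subset\R^{n+1}$, $n\ge2$, be a locally strongly convex, projectively homogeneous hypersurface. Then $M$ is projectively equivalent to an open part of one of the following:
\begin{enumerate}
\item[(i)] a hypersurface given in homogeneous coordinates by {\rm(A), (B), (C)} or {\rm(D)}, with $\deg F=1$ (this includes the hyperquadric); or
\item[(ii)] the graph of a homogeneous potential; or
\item[(iii)] the hypersurface
$$
z=3uv-2u^3+c\,(u^2-v)^{3/2}+|w|^2,\qquad v<u^2,\ \ w\in\R^{n-2},
$$
where $c>2$; or
\item[(iv)] for $n=3,6,12,24$, the orbit of $[\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)]$, $\lambda_1>0>\lambda_2>\lambda_3$, under $\mathrm{SO}_0(2,1)$, $\mathrm{SU}(2,1)$, $\mathrm{Sp}(2,1)$, $\mathrm F_{4(-20)}$, respectively. These groups act on the traceless $3\times3$ matrices over $\R,\mathbb C,\mathbb H,\mathbb O$ which are Hermitian with respect to $\operatorname{diag}(1,1,-1)$.
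\end{enumerate}
Conversely, all these hypersurfaces are locally strongly convex and projectively homogeneous.
\end{theorem}

\begin{remark}\label{rm:1}
The assumption that the whole orbit lies in an affine chart is used only when the symmetry algebra is absolutely irreducible on $\R^{n+2}$. We do not know whether it can be dropped in that case. In every other case the theorem is purely local. In particular, it covers all locally strongly convex hypersurfaces which are locally homogeneous under the full affine group.
\end{remark}

\begin{theorem}\label{th:centro}
A locally strongly convex centroaffine hypersurface $M^n$, $n\ge2$, is locally homogeneous if and only if it is centroaffinely equivalent to an open part of one of the following:
\begin{enumerate}
\item[(i)] $F(y)=1$, where $F$ is a power function; or
\item[(ii)] an ellipsoid centered at the origin; or
\item[(iii)] a hypersurface {\rm(A), (B), (C)} or {\rm(D)}, with $\deg F<1$; or
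\item[(iv)] $x_{n+1}=x_1\psi(x_2/x_1,\dots,x_n/x_1)+x_1\ln x_1$, where $\psi$ is a homogeneous potential.
\end{enumerate}
The hypersurfaces {\rm(i)} are hyperbolic and the others are elliptic.
\end{theorem}

\begin{remark}
The exceptional hypersurface with parallel cubic form in \cite[Theorem 1.1 (viii)]{CHM} is the member $\psi(u)=\frac12|u|^2$ of the family (iv).
\end{remark}

\begin{theorem}\label{th:equi}
A locally strongly convex equiaffine hypersurface $M^n$, $n\ge2$, is locally homogeneous if and only if it is an open part of an ellipsoid, or of a level set of the characteristic function of a homogeneous convex domain $\{(y,z):y-Q(z)\in\Omega\}$.
\end{theorem}

Here $\Omega$ and $Q$ are as in (B). The characteristic function is determined, up to a factor, by the property that each affine automorphism $g$ of the domain multiplies it by $|\det g|^{-1}$.

\begin{corollary}\label{cr:DV}
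The affine shape operator of a locally strongly convex, locally homogeneous equiaffine hypersurface has at most one nonzero eigenvalue.
\end{corollary}

The paper has eight sections. In Section \ref{sect:2}, we translate centroaffine homogeneity into linear algebra and prove a convexity lemma. In Section \ref{sect:3}, we show that an irreducible submodule produces either a grading or a central nilpotent element. This extends Vinberg's decomposition by an idempotent to Lorentzian signature. Sections \ref{sect:4} and \ref{sect:5} settle the case of an open orbit. In Section \ref{sect:6}, we push a projective hypersurface to a focal submanifold, as in the theory of isoparametric hypersurfaces. Its symmetry algebra then degenerates to one of those already classified, and the family (iii) of Theorem \ref{th:proj} appears as the only obstruction to undoing the degeneration. Section \ref{sect:7} treats irreducible algebras, and Section \ref{sect:8} completes the proofs.

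\section{Preliminaries}\label{sect:2}

We call an endomorphism \emph{split} if it is diagonalizable over $\R$. An algebraic Lie algebra $\g\subset\mathfrak{gl}(V)$ contains the split and nilpotent parts of its elements, and rational homomorphisms respect these parts. Its unipotent radical $\n$ acts trivially on each composition factor of $V$. Hence a product of elements of $\g$ with a factor in $\n$ is nilpotent. We write $\xi X=\xi\circ X$ for $\xi\in V^*$, and $\g_v$ for the stabilizer of a vector or covector $v$.

A \emph{triple} $(\g,x,\nu)$ on $V$ consists of an algebraic Lie algebra $\g\ni I$, a vector $x$ with $\g x=V$, and a covector $\nu$ such that $f(X):=\nu(Xx)$ vanishes on $[\g,\g]$. Then
\begin{equation}\label{eq:b}
b(Xx,v):=-\nu(Xv)
\end{equation}
is a well-defined symmetric form, and $b(x,\cdot)=-\nu$. Let $G$ be the connected group of $\g$, and put $\mathcal O=Gx$ and $\kk=\g_x$. The formula $\alpha_{gx}=\nu g^{-1}$ defines an invariant $1$-form on the open set $\mathcal O$, characterized by $\alpha_v(Xv)=f(X)$. Its derivative at $x$ is $b$. Hence $\alpha=d\varphi$ locally, and we call $\varphi$ the \emph{potential}.

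The triple is \emph{hyperbolic} if $b$ is positive definite. If $b$ is Lorentzian, that is, nondegenerate with exactly one negative square, the triple is \emph{elliptic} when $\nu(x)>0$, and \emph{null} when $\nu(x)=0$ and $\tr\kk=0$. Exchanging $x$ and $\nu$ gives the \emph{dual} triple on $V^*$, which is of the same kind.

In the hyperbolic and elliptic cases, $b$ is positive definite on $\ker\nu$, and $b+2\nu^2/|\nu(x)|$ extends to an invariant, hence complete, Riemannian metric on $\mathcal O$. So the stabilizer of $x$ is compact, and
\begin{equation}\label{eq:pos}
\nu(X^2x)<0\quad\text{for every nilpotent }X\in\ker f,\ X\ne0 .
\end{equation}

Let $M\subset V$ be a locally strongly convex, locally homogeneous centroaffine hypersurface. Near $x\in M$, define $\varphi(tv)=\varepsilon\ln t$ for $v\in M$, where $\varepsilon=1$ if $M$ is elliptic and $\varepsilon=-1$ otherwise. The Hessian of $\varphi$ restricts to the centroaffine metric. Let $\g$ consist of all $X$ for which $d\varphi_v(Xv)$ is constant. Then $\g x=V$, so these constants determine $d\varphi$ as a rational $1$-form. Since $\g$ is the stabilizer of this form, it is algebraic. Thus $(\g,x,d\varphi_x)$ is an elliptic or hyperbolic triple.

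Conversely, the level sets of the potential of an elliptic or hyperbolic triple are such hypersurfaces. For a null triple, they are cones over locally strongly convex, projectively homogeneous hypersurfaces.

The first assertion of the next lemma is classical (cf. \cite{Sh}).

\begin{lemma}\label{lm:convex}
\begin{enumerate}
\item[(i)] For a hyperbolic triple, $\mathcal O$ is convex and contains no line.
\item[(ii)] For an elliptic triple and $v\in\mathcal O$, the component of $\mathcal O\cap\{\alpha_v>0\}$ containing $v$ is convex.
\item[(iii)] In {\rm(ii)} one may replace $\alpha_v$ by $\ell=\lim_{t\to\infty}\ell_t$, provided that $\ell(v)>0$ and that, for some path $\gamma$ in $\mathcal O$ starting at $v$, each $\ell_t$ is a positive multiple of $\alpha_{\gamma(t)}$ and is positive on $\gamma([0,t])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q:[0,1]\to\mathcal O$ be a path starting at $p$, and suppose that the segments $[p,q(\tau)]$ lie in $\mathcal O$ for $\tau<\tau_0$. If their lengths are bounded, then they stay in a compact subset of $\mathcal O$, and so $[p,q(\tau_0)]\subset\mathcal O$. By continuity, it therefore suffices to bound these lengths. We parametrize each segment linearly by $[0,1]$.

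In (i), the length is at most $(\varphi'(1)-\varphi'(0))^{1/2}$, which is bounded. So $\mathcal O$ is convex. As $\varphi$ is convex and decreases along rays, every $\alpha_u$ is nonpositive on $\mathcal O$. These covectors fill an open set, so $\mathcal O$ contains no line.

In (ii), normalize $\nu(x)=1$ and put $\rho=e^\varphi$. This function is locally convex and homogeneous of degree one, and the length is $\int(\rho''/\rho+\rho'^2/\rho^2)^{1/2}$. Both $\rho$ and $\rho'$ are bounded at the end points. By convexity, the length is thus bounded as soon as $\rho$ has a positive lower bound on the segments. Let $\mathcal D$ be the component in question, and let $q$ run in $\mathcal D$. For $p=v$ and $\rho(v)=1$, convexity gives the bound $\rho\ge\alpha_v$. Hence $\mathcal D$ is star-shaped, $\rho$ is single-valued on it, and $\rho\ge\alpha_v$ on all of $\mathcal D$. The argument now applies to every $p\in\mathcal D$.

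For (iii), join two points of the component to $v$ by paths in it. For large $t$, these paths lie in the convex set which (ii) attaches to $\gamma(t)$. So the segment between the two points lies in $\mathcal O$, and $\ell$ is positive on it.
\end{proof}

We will also use the classical theorem that a locally strongly convex elliptic (resp. parabolic) affine hypersphere with complete affine metric is an ellipsoid (resp. a paraboloid); see \cite{Cal,LSZH}.

\section{Decompositions defined by an irreducible submodule}\label{sect:3}

In this section, the triple is hyperbolic or elliptic, and $W\subset V$ is an irreducible submodule. If $E\in\g$ and $Ex=e$, then $f([E,[E,X]])=0$ reads
\begin{equation}\label{eq:EE}
\nu(E^2Xx)+\nu(XEe)=2\nu(EXe),\qquad X\in\g .
\end{equation}

\begin{lemma}\label{lm:A}
Suppose that $b|_W$ is nondegenerate, and let $e$ be the orthogonal projection of $x$ to $W$. Then there is a split $E\in\g$ with $Ex=Ee=e$, whose eigenspace decompositions are
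$$
V=V_0\oplus V_{1/2}\oplus V_1,\quad V_1=W,\qquad \g=\g_0\oplus\g_{1/2}.
$$
The map $X\mapsto Xx$ is an isomorphism $\g_{1/2}\to V_{1/2}\subset\ker\nu$. Moreover, $\g_0$, $x$ and $\nu$ define a triple of the same kind on $\overline V=V_0\oplus W$.
\end{lemma}

\begin{proof}
By \eqref{eq:b} we have $\nu|_W\neq0$, so $e\ne0$. Choose $E$ with $Ex=e$. Then $\nu E=\nu$ on $W$, and $\nu(EXx)=\nu(Xe)$. For $Xx\in W$, \eqref{eq:EE} becomes $b(Xx,Ee-e)=0$, whence $Ee=e$. For arbitrary $X$, it then gives $\nu E^2=\nu E$.

We may now replace $E$ by its split part. We have $x=x_0+e$ and $\nu=\nu_0+\nu_1$, with components belonging to the eigenvalues $0$ and $1$, and $\nu_0|_W=0$. Let $0\ne X\in\g_\lambda$ with $\lambda\ne0$. By \eqref{eq:pos},
$$
0\ne\nu(X^2x)=\nu_1(X^2x_0),
$$
so $\lambda=\frac12$. Since $V=\g x$, the eigenvalues of $E$ lie in $\{0,\frac12,1,\frac32\}$. Since $V^*=\nu\g$, the value $\frac32$ does not occur. Finally, $V_1=\g_0e$ is a nonzero submodule of $W$. The remaining assertions follow from $\g_0x=\overline V$ and \eqref{eq:pos}.
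\end{proof}

In the elliptic case, $b(e,e)=-\nu(e)\neq0$, because $\ker\nu$ contains no nonzero null vector. Note that $V_0\perp e$ and $W\perp x_0$. If $\nu(e)<0$, then $b(x_0,x_0)<0$, so $b|_W$ is positive definite, and we call $W$ \emph{spacelike}. If $\nu(e)>0$, then $b|_{V_0}$ is positive definite, and we call $W$ \emph{timelike}.

\begin{lemma}\label{lm:B}
Suppose that $b|_W$ is degenerate. Then $W=\R e$ is a line, and $\g$ has a central element $E=e\otimes s$, where $s\in V^*$, $s(e)=0$ and $s(x)=\nu(e)=1$.
\end{lemma}

\begin{proof}
The triple is elliptic, and we normalize $\nu(x)=1$. The radical of $b|_W$ is spanned by a null vector $e$ with $\nu(e)=1$. By averaging, choose $E$ commuting with $\kk$ such that $Ex=e$. Then $\nu E|_W=0$. For $Xx\in W$, \eqref{eq:EE} shows that $Ee\in\R e$. Since $\nu(Ee)=0$, we get $Ee=0$, and then $\nu E^2=0$.

Replace $E$ by its nilpotent part, and put $D=\operatorname{ad}E$ and $X_t=e^{tD}X$. The polynomial
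$$
b(X_tx,X_tx)=-(\nu+t\nu E)\big(X^2(x-te)\big)
$$
has degree at most one. The nonconstant coefficients of $X_tx$ lie in $\ker\nu$, where $b$ is definite, so they vanish. Thus $DX\in\kk$ and $D^2=0$. From $\tr\big((DX)^2\big)=-\tr(X\,D^2X)=0$ we get $DX=0$. Hence $E$ is central, $EV=W$ and $EW=0$.

For $v\in\mathcal O$, let $\gamma(t)=v-tEv$. Then $\alpha_{\gamma(t)}=\alpha_v+t\alpha_vE$ takes the value $1+t-t'$ at $\gamma(t')$. By Lemma \ref{lm:convex}, the component $\mathcal D_v$ of $\mathcal O\cap\{\alpha_vE>0\}$ containing $v$ is convex. The convex function $\rho=e^\varphi$ is bounded on the ray $\gamma\subset\mathcal D_v$. Therefore $\alpha_u(Ev)\ge0$ for all $u\in\mathcal D_v$.

Let $H$ be the connected stabilizer of the coset $x+W$. As $\alpha_vE$ is constant on this coset, $Hx\subset\mathcal D_v$ for all $v$ near $x$. The corresponding vectors $Ev$ fill a neighbourhood of $e$ in $W$, and $\alpha_u(e)=1$ for $u\in Hx$. Hence the $H$-orbit of $\nu|_W$ is bounded. By \eqref{eq:b}, it is also open in the affine hyperplane $\{\xi\in W^*:\xi(e)=1\}$. An affine group preserving a bounded open set preserves its centroid and its ellipsoid of inertia, so it cannot be transitive on that set in positive dimension. Thus $\dim W=1$.
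\end{proof}

For hyperbolic triples, Lemma \ref{lm:A} gives the following form of Vinberg's structure theory.

\begin{proposition}[cf. \cite{Vi}]\label{pr:cone}
Let $(\Omega,G)$ be a homogeneous cone and let $N$ be the unipotent radical of $G$. Some subspace meets $\Omega$ in a product $\Omega^c=\Omega_1\times\dots\times\Omega_k$ of irreducible symmetric cones, with the following properties.
\begin{enumerate}
\item[(i)] $G=NL$, where $L$ preserves $\Omega^c$ and induces $\operatorname{Aut}(\Omega^c)^0$ on it.
\item[(ii)] Each orbit $Ny$ meets $\Omega^c$ in exactly one point $(Y_1(y),\dots,Y_k(y))$. The map $Y_i$ is homogeneous of degree one, and concave for the order of $\Omega_i$.
\item[(iii)] The positive semi-invariant functions are the multiples of $\prod(\det Y_i)^{a_i}$. They are power functions if and only if all $a_i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The logarithm of the characteristic function is the potential of a hyperbolic triple. Suppose that $V_{1/2}=0$ for every irreducible submodule. Then $V$ is completely reducible, so $\g$ is reductive. In this case $\Omega$ is symmetric and $\g=\mathfrak{aut}(\Omega)$ \cite{Vi}, and the assertions are standard.

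Otherwise, each $v=v_0+z+v_1\in\Omega$ is uniquely of the form $\exp(X)\pi(v)$, with $X\in\g_{1/2}$ and $\pi(v)\in G_0x$. Here $z=Xv_0$ and $\pi(v)=v_0+v_1-\frac12X^2v_0$. For $Y\in\g_{1/2}$ we have $Y^2v_0=\lim 2t^{-2}e^{tY}v\in\overline\Omega$. So, for any covector $\xi$ which is nonnegative on $\overline\Omega\cap\overline V$,
$$
\tfrac12\xi(X^2v_0)=\sup_{Y\in\g_{1/2}}\big(\xi(Yz)-\tfrac12\xi(Y^2v_0)\big).
$$
Thus $\pi$ is concave. Semi-invariant functions factor through $\pi$, since $\g_{1/2}\subset[\g,\g]$. Concave homogeneous maps between cones are monotone, so (i), (ii) and the first part of (iii) follow by induction on the dimension.

Restriction to $\Omega^c$ shows that $a_i>0$ is necessary. If it holds, then $-\sum a_i\ln\det Y_i$ is the sum of a convex function and a small positive multiple of the logarithm of the characteristic function.
\end{proof}

\section{Timelike submodules}\label{sect:4}

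In this section, the triple is elliptic. In the first two statements, $W$ is timelike and $V_{1/2}=0$, so that $V=V_0\oplus W$ as a module.

\begin{lemma}\label{lm:product}
We have $\mathcal O=\Omega\times Ge$, where $\Omega\subset V_0$ is a homogeneous cone, or a point if $V_0=0$.
\end{lemma}

\begin{proof}
Along $\gamma(t)=(1+t)x_0+e$ we have $\alpha=\nu_0/(1+t)+\nu_1$. By Lemma \ref{lm:convex}, the component of $\mathcal O\cap\{\nu_1>0\}$ containing $x$ is convex. It is invariant under separate homotheties of $V_0$ and $W$, so it is a product $\Omega\times\mathcal D$ of convex cones. For each $w\in\mathcal D$, the set $\Omega+w$ is a component of $\mathcal O\cap(V_0+w)$. Hence $g\Omega=\Omega$ for $g$ near $I$, and so for all $g\in G$.

The stabilizer of $e$ has only open orbits in $\Omega+e$, so it is transitive there. On this slice, $\varphi$ has positive definite Hessian and decreases along rays. As in Lemma \ref{lm:convex} (i), $\Omega$ contains no line.
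\end{proof}

\begin{proposition}\label{pr:sphere}
Suppose that $\dim W\ge2$. Then the connected stabilizer $H$ of $x_0$ is transitive on $W\setminus\{0\}$ and conformal for some Euclidean norm. Moreover, $\varphi(x_0+w)=c\,(\ln|w|+\kappa\arg w)+\mathrm{const}$, where the term $\kappa\arg w$ occurs only if $\dim W=2$.
\end{proposition}

\begin{proof}
The data $(\h|_W,e,\nu|_W)$ form an elliptic triple. We first show that it is irreducible. Let $\mathfrak i$ be the kernel of the action of $\g$ on $V_0$. It is an ideal of the irreducible algebra $\g|_W$, so it is completely reducible and its center is central in $\g|_W$. Since $H$ acts on $V_0$ through a compact group, all split and all nilpotent elements of $\h|_W$ lie in $\mathfrak i$. Hence $\h|_W$ has no nonzero ideal of nilpotent elements.

By Lemmas \ref{lm:A} and \ref{lm:B}, an irreducible $\h$-submodule of $W$ is therefore the image of a central projection in $\h|_W$. This projection is central in $\mathfrak i$, hence in $\g|_W$, so it is the identity.

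Consequently $\h|_W=\mathfrak z\oplus\s$, where $\s$ is semisimple and $\mathfrak z$ is $\R I$ or $\R I+\R J$, with $J^2=-I$. For the rest of the proof, $f$ and $\kk$ refer to the triple on $W$. If $\mathfrak z=\R I$ or $f(J)=0$, then $f$ is a multiple of the trace. The level set through $e$ is then an orbit of a unimodular linear group. So it is a complete elliptic affine hypersphere centered at the origin, that is, an ellipsoid.

Suppose that $f(J)\ne0$, and put $\omega(Xe,X'e)=\nu(J[X,X']e)$. On the subspace $\Pi=\ker\nu\cap\ker\nu J$ we have $\omega(v,Jv)=b(v,v)+b(Jv,Jv)$. Hence $\ker\omega=\R e+\R Je$. Define $Y\in\s$ by $\tr(YX)=\nu(JXe)$ for all $X\in\s$. Then $Ye\in\ker\omega$, so $Y-aI-a'J\in\kk$ for some $a,a'\in\R$. Applying the trace and then $f$, we find $a=a'=0$. Now $\tr Y^2=\nu(JYe)=0$, so $Y=0$ and $\omega=0$. Thus $\Pi=0$, and $W=\mathbb C=\h|_W$.
\end{proof}

\begin{corollary}\label{cr:line}
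If $W$ is timelike and $V_{1/2}\ne0$, then $\dim W=1$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{pr:sphere}, applied to $\overline V$, gives an element of $G_0$ which fixes $x_0$ and changes the sign of $\nu_1$. But \eqref{eq:pos} says that $\nu_1(X^2x_0)<0$ for all nonzero $X\in\g_{1/2}$.
\end{proof}

\begin{proposition}\label{pr:exist}
At least one of $V$ and $V^*$ has an irreducible submodule which is timelike or degenerate.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. Assume that all irreducible submodules of $V$ are spacelike. If each had $V_{1/2}=0$, then $x$ would be the sum of the corresponding vectors $e$, and $\nu(x)<0$. So some $W$ has $V_{1/2}\ne0$. By induction, there is an irreducible $\g_0$-submodule $W'$ of $\overline V$ or $\overline V^*$ which is not spacelike. It lies in $V_0$ or $V_0^*$, since $W$ and $W^*$ are spacelike.

If $W'\subset V_0^*$, then $\g_{1/2}$ annihilates it and we are done. If $W'\subset V_0$ is timelike and its space $V'_{1/2}$ vanishes, we pass to $W'^*\subset V_0^*$. In the remaining cases, $W'=\R e'\subset V_0$ by Lemma \ref{lm:B} and Corollary \ref{cr:line}. Let $E'$ be the element attached to $W'$.

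Fix $X\in\g_{1/2}$ and put $\ell=-\nu_1X^2$. Then $\ell(gx)\ge0$ for every $g\in G_0$ which fixes $\nu|_W$. This applies to $g=e^{tE'}$. If $W'$ is degenerate, then $gx=x+te'$ for all $t\in\R$, and so $\ell(e')=0$. If $W'$ is timelike, we get $\ell(e')\ge0$. In that case we also take $g=e^{tY}$, with $0\ne Y\in\g'_{1/2}$, and get $\ell(Y^2x)\ge0$. By \eqref{eq:pos}, $Y^2x$ is a negative multiple of $e'$, so again $\ell(e')=0$.

As $\g_{1/2}$ is abelian, polarization gives $b(V_{1/2},Xe')=0$, that is, $Xe'=0$. Thus $W'$ is a $\g$-submodule of $V$, a contradiction.
\end{proof}

\section{Classification of the elliptic and null triples}\label{sect:5}

We say that a triple is of type (A), (B), (C) or (D) if, in suitable linear coordinates, its potential is a positive multiple of the logarithm of the left side of that equation divided by the right side. It is of type (E) if its potential is a positive multiple of
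$$
\psi(x'/x_1)-t/x_1+\delta\ln x_1
$$
in linear coordinates $(x_1,x',t)$, where $\psi$ is a homogeneous potential.

\begin{theorem}\label{th:triple}
Let $\dim V\ge3$. An elliptic triple either has potential $c\ln|w|$, or is of type {\rm(A)--(D)} with $\deg F<1$, or is of type {\rm(E)} with $\delta=1$. A null triple is of type {\rm(A)--(D)} with $\deg F=1$, or of type {\rm(E)} with $\delta=0$. All these potentials occur.
\end{theorem}

\begin{proof}
Let the triple first be elliptic. A degenerate submodule of $V^*$, or a timelike one with $V^*_{1/2}=0$, yields a submodule of $V$ of the same kind. By Proposition \ref{pr:exist} and Corollary \ref{cr:line}, we need to consider four cases.

\textbf{Case 1.} \emph{$V$ has a degenerate irreducible submodule.} Normalize $\nu(x)=1$, and take coordinates with $x_1=s$ and $e=-\partial_t$ in Lemma \ref{lm:B}. Since $\alpha(e)=1/x_1$, the potential has the form (E) with $\delta=1$. The form $b$ is positive definite on $e^\perp/\R e=\ker s/\R e$, so $\psi$ has positive definite Hessian. This Hessian is invariant under the transitive affine action of the stabilizer of $s$. The domain of $\psi$ is convex, by the proof of Lemma \ref{lm:convex} (i).

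\textbf{Case 2.} \emph{$V$ has a timelike submodule $\R e$.} By Lemma \ref{lm:product}, $G_0x=\Omega\times\R_+e$. On this set, $\varphi(y+\tau e)=c\ln(\tau/F(y))$, where $c=\nu(e)>0$. Since $b|_{V_0}$ is positive definite, $F$ is a power function. Moreover, $\nu(x)=c(1-\deg F)$.

Identify $\g_{1/2}$ with $V_{1/2}^*$ by $Xz=-\langle X,z\rangle e$, and put $\Theta(y)X=2Xy$. Then $\Theta$ is equivariant under the stabilizer of $e$ in $G_0$, and is positive definite on $\Omega$ by \eqref{eq:pos}. The point $\exp(X)(y+\tau e)=y+z+te$ satisfies $\tau=t+\langle\Theta(y)^{-1}z,z\rangle$. This gives (A).

\textbf{Case 3.} \emph{$V^*$ has a one-dimensional timelike submodule.} Dualizing Lemma \ref{lm:A}, we get $V=\R x_0\oplus V_{1/2}\oplus V_1$, with $\nu(x_0)>0$. As before, $G_0x=\R_+x_0\times\Omega$ and $\varphi(tx_0+y)=c\ln(t/F(y))$. Put $Q(Xx_0)=\frac12X^2x_0$. Applying $\exp\g_{1/2}$ gives (B). By \eqref{eq:pos}, $d\ln F_y(Q(z))>0$ for $y\in\Omega$ and $z\ne0$. The covectors $d\ln F_y$ form an open orbit in the dual cone, so they fill it. Hence $Q(z)\in\overline\Omega\setminus\{0\}$.

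\textbf{Case 4.} \emph{$V=V_0\oplus W$, where $W$ is timelike and $\dim W\ge2$.} If $G$ preserves the conformal structure of Proposition \ref{pr:sphere}, we obtain (C), or $c\ln|w|$ when $V_0=0$.

Otherwise $\g|_W$ has a noncompact simple ideal $\s$, and $G$ is transitive on $W\setminus\{0\}$. By the classification of such linear groups \cite[Section 6]{Kr}, $\s$ is unique, and $(\s,W)$ is one of
$$
(\mathfrak{sl}_m(\F),\F^m)\ \ (\F=\R,\mathbb C,\mathbb H),\quad
(\mathfrak{spin}(1,9),\mathbb O^2),\quad
(\mathfrak{sp}_{2m}(\F),\F^{2m})\ \ (\F=\R,\mathbb C),
$$
with $m\ge2$. Apply Proposition \ref{pr:cone} to $\Omega$, and take $x_0\in\Omega^c$. The group $N$ acts trivially on $W$, and the identity component of the kernel of $L$ on $\Omega^c$ acts conformally. So $\s$ is the semisimple part of one of the algebras $\mathfrak{aut}(\Omega_i)$, say for $i=1$. Its restricted root system is then of type $A$, which excludes the symplectic algebras.

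Hence $\Omega_1$ is the cone of positive Hermitian $m\times m$ matrices over $\F$, and $W$ is $\F^m$ or its dual. A maximal compact subalgebra of $\s$ preserves only one conformal structure on $W$. Therefore, up to a constant,
$$
\varphi/c=\ln\langle Y_1^{\mp1}w,w\rangle-\sum a_i\ln\det Y_i,\qquad c>0 .
$$
For $m=2$, the adjugate map exchanges the two signs, so we may take $Y_1^{-1}$. Fix $w=(1,0,\dots,0)$ and restrict to the diagonal elements of $\Omega^c$. As $b|_{V_0}$ is positive definite, all $a_i>0$, and $a_1>1$ for the sign $+$. For that sign, $0\le\nu(x)/c\le3-ma_1$ forces $m=2$. This gives (D).

\smallskip
Now let the triple be null. Define $\nu_\epsilon(Xx)=f(X)+\epsilon\tr X$. This gives an elliptic triple for all $\epsilon$ in some interval $(0,\epsilon_0]$. We apply the above discussion to $\epsilon_0$. The case $V=W$ does not occur, because there every invariant closed $1$-form is a multiple of $d\ln|w|$. In the other cases, invariance alone shows that every potential $\varphi_\epsilon$ is given by a formula of the same shape, so we only have to check the signs.

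Let $E$ be the element of Lemma \ref{lm:A} or \ref{lm:B} which was used. The coefficient $c$ is proportional to $\nu_\epsilon(Ex)$, and $E^2x\in\R Ex$. If $c$ vanished for some $\epsilon\in[0,\epsilon_0]$, then $Ex$ would be a null vector orthogonal to $x$ and not proportional to it, which is impossible. So $c>0$ also at $\epsilon=0$, and the convexity of $-\ln F$ or $\psi$ follows as before.

\smallskip
For the converse, the required transitive groups are generated by $G$, the homotheties of the factors, and the shears of Cases 2 and 3 or the rotations of $w$. In (D), we use that the isotropy group of $\Omega_1$ lifts to a group which is transitive on the unit sphere of $\F^m$. In (E), an affine isometry changes $\psi$ by an affine function, which is absorbed by $t$.

The Hessian is visibly Lorentzian in (C) and (E), and at $z=0$ in (A) and (B). In (D), the function $u=\langle Y_1^{-1}w,w\rangle$ is convex, because $Y_1$ is concave. So the Hessian of $\ln(u/F)$ becomes positive definite after adding $(du/u)^2$. It is negative in the radial direction of $w$, hence Lorentzian.
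\end{proof}

We will need the weights of these triples.

\begin{lemma}\label{lm:frame}
For a triple of type {\rm(A)--(D)}, there are an abelian subalgebra $\ag\ni I$ of split elements and a basis $\chi_0,\dots,\chi_r$ of $\ag^*$, with $\chi_p(I)=1$, having the following properties.
\begin{enumerate}
\item[(i)] $x=\sum x_p$, where $x_p$ has weight $\chi_p$. The centralizer of $\ag$ is the sum of $\ag$ and the Lie algebra of a compact group. On $\ag$, $f$ is a positive multiple of $\chi_0-\sum_{i\ge1}a_i\chi_i$, with all $a_i>0$, and all coefficients of the trace are positive.
\item[(ii)] Each root has the form $\frac12(\chi_q-\chi_p)$; let $\g_{pq}$ be its root space. All $\g_{0q}$ vanish except in type {\rm(B)}, and all $\g_{p0}$ vanish except in type {\rm(A)}.
\item[(iii)] In types {\rm(A)--(C)}, each weight has the form $\frac12(\chi_p+\chi_q)$; let $V_{pq}$ be its weight space. The space $V_{pp}$ is a line, except for $V_{00}$ in type {\rm(C)}. If $p\ne q$ and $V_{pq}\ne0$, then $\g_{pq}$ or $\g_{qp}$ is nonzero. If $0\ne X\in\g_{pq}$, then $X^2V_{pp}=V_{qq}$ and $V_{pq}=\g_{pq}V_{pp}$.
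\item[(iv)] In type {\rm(D)}, the weights are $\frac12(\chi_p+\chi_q)$ with $p,q\ge1$, and $\chi_0+\frac12(\chi_j-\chi_1)$ with $1\le j\le m$. Moreover, $a_1>\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove successively the spaces $V_{1/2}$ of Cases 2 and 3 and of Proposition \ref{pr:cone}. What remains is the product of $\Omega^c$ with a timelike summand. There we take the Peirce decomposition of a Jordan frame $x_1,\dots,x_r$ of $\Omega^c$, and let $x_0$ be the timelike component of $x$. In type (D), we take $x_0=(1,0,\dots,0)$. The assertions can now be read off, and $\nu=\sum\nu_p$ is supported on the weights $\chi_p$.

Consider one step back, with $\g=\g_0\oplus\g_{1/2}$. For a root vector $X\in\g_{1/2}$ we have $\nu(X^2x)\ne0$. So $X\in\g_{pq}$ for some $x_p\in V_0$ and $x_q\in V_1$, and $X^2x_p\ne0$. Conjugating \eqref{eq:pos} by $\exp\ag$ and passing to limits shows that each form $-\nu_l(Y^2x_k)$ on $\g_{1/2}$ is positive semidefinite. For $k\ne p$, it vanishes at $X$. Hence $b(V_{1/2},Xx_k)=0$, and so $Xx=Xx_p\in V_{pq}$. The lemma follows by induction.
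\end{proof}

\section{Projective hypersurfaces with a reducible algebra}\label{sect:6}

Let $M^n\subset P(V)$, $\dim V=n+2\ge4$, be locally strongly convex, locally projectively homogeneous, and not contained in a quadric. Let $\g\subset\mathfrak{gl}(V)$ consist of all linear vector fields tangent to the cone over $M$. Choose $[x]\in M$ and a covector $\nu$ with $\ker\nu=\g x$.

The Fubini--Pick form of $M$ vanishes nowhere, so $M$ carries a projectively invariant Riemannian metric (cf. \cite{NS}). The stabilizer of the germ of $M$ at $[x]$ is an algebraic group which embeds in $\mathrm O(n)$, so it is compact. Thus $\kk=\g_x$ is the Lie algebra of a compact group, and $\nu\kk=0$. For the right sign of $\nu$, the form
$$
b(X,Y)=-\nu(XYx)
$$
on $\g$ is positive semidefinite, with kernel $\R I+\kk$. Hence the annihilator of $\nu\g$ is $\R x$. Neither $x$ nor $\nu$ lies in a proper submodule.

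If $E$ normalizes $\g$ and $\nu(Ex)=0$, then $E$ is tangent to the whole orbit, so $E\in\g$. We call $\g$ \emph{extendable} if its normalizer $\hat\g$ is larger than $\g$. In that case $\g$ has codimension one in $\hat\g$, and $(\hat\g,x,\nu)$ is a null triple. Otherwise $\g=\hat\g$ is algebraic.

Note that $\g$ is extendable if it commutes with a nontrivial projection or a complex structure $E$. Indeed, $E\in\g$ would give $b(E,E)=0$, and so $Ex\in\R x$.

\begin{theorem}\label{th:red}
If $V$ is reducible, then either $\g$ is extendable, or $M$ is as in {\rm(iii)} of Theorem \ref{th:proj}.
\end{theorem}

For the proof, we fix a nonzero proper submodule $W$ and assume that $\g$ is not extendable.

\subsection{The focal submanifold}
Put
$$
\h=\{X\in\g:Xx\in W\},\qquad \q=\{X\in\g:\nu X|_W=0\}.
$$
Since $b$ is positive definite on $\h/\kk\cong W\cap\ker\nu$, there is a unique $e\in W$ with $\nu(e)=1$ and $\nu(\h e)=0$. Moreover, $\g=\R I+\h+\q$ and $\h\cap\q=\kk$.

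There is a covector $\sigma$ which vanishes on $W$ and satisfies $\sigma(Xx)=\nu(Xe)$ for all $X\in\g$. For each $s\in\R$, the covector $\nu-s\sigma$ annihilates $\g(x+se)$, and
$$
-(\nu-s\sigma)\big(XY(x+se)\big)=b(X,Y)+s\,a(X,Y),
$$
where $a(X,Y)=\sigma(XYx)-\nu(XYe)$. The form $a$ is symmetric, and its kernel contains $\R I+\kk$.

\begin{lemma}
The form $a$ is not zero.
\end{lemma}

\begin{proof}
Suppose that $a=0$. For $Y\in\h$ we get $\nu(\g Ye)=0$, so $Ye\in\R x\cap W=0$. Hence $E(Xx+w)=Xe$, $w\in W$, defines a map $E:V\to W$, and $\nu XE=\sigma X$ for all $X\in\g$. Since $a=0$, the expression
$$
\nu(X'[X,E]Yx)=\nu(X'XYe)-\sigma(X'XYx)
$$
is symmetric in $X',X,Y$. It vanishes if $Y\in\h$, if $X'\in\q$, or if $X=I$. So it vanishes identically, and $E$ commutes with $\g$. As $\nu(Ex)=1$, the algebra $\g$ is extendable, a contradiction.
\end{proof}

We can therefore choose $s\ne0$ such that $\beta=b+sa$ is positive semidefinite, with kernel $\p\supsetneq\R I+\kk$. Put
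$$
y=x+se,\qquad \eta=\nu-s\sigma,\qquad \Lambda=\p y,\qquad T=\g y .
$$

\begin{lemma}\label{lm:filt}
We have $\g\Lambda\subset T$. Moreover, $\p$ is the stabilizer of $\Lambda$ in $\g$, and it preserves $T$.
\end{lemma}

\begin{proof}
Since $\beta(\q,\h)=0$, we have $\p=\R I+(\p\cap\h)+(\p\cap\q)$. From $\eta\g|_W=W^*$ and $\g y+W=V$ we obtain $\p\cap\h=\g_y$ and $\p\cap\q=\g_\eta$.

The space $\Lambda=\R y\oplus\g_\eta y$ is annihilated by $\eta\g$, and its dimension $1+\dim\g_\eta/\kk$ is the codimension of $\eta\g$. So $\Lambda$ is the annihilator of $\eta\g$, and $\p=\{X:Xy\in\Lambda\}$. Dually, $\eta\p$ is the annihilator $T^\circ$ of $T$.

Hence the orbit of $\eta$ under the group of $\R I+\g_y$ is open in $T^\circ$. For $\xi$ in this orbit, the form $-\xi(XYy)$ is positive semidefinite. It depends linearly on $\xi$, so its kernel contains $\p$ for all $\xi\in T^\circ$. This means that $\g\Lambda\subset T$. Finally, commuting two factors gives $\eta(\g\p\Lambda)=0$ and $\p\g y\subset T$.
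\end{proof}

Let $\gr V=\Lambda\oplus T/\Lambda\oplus V/T$, and let $E$ act on the three summands as $0$, $\frac12$ and $1$. The associated graded algebra $\gr\g=\p\oplus\g/\p$ acts on $\gr V$, in degrees $0$ and $\frac12$. The action is faithful, because an element of $\p$ acting trivially is a nilpotent element of $\kk$. Put
$$
\tilde\g=\gr\g\oplus\R E,\qquad \tilde x=(y,0,-se),\qquad \tilde\nu=(s\sigma|_\Lambda,0,\eta).
$$
Then $\tilde\nu(\gr\g\,\tilde x)=0$ and $\tilde\nu(E\tilde x)=-s$. On $\gr\g$, the form $-\tilde\nu(XY\tilde x)$ is the orthogonal sum of $-sa|_\p=b|_\p$ and of $\beta$ on $\g/\p$. Hence $(\tilde\g,\tilde x,\tilde\nu)$ is a null triple. It is not of type (E), since all its nilpotent elements lie in the algebraic ideal $\gr\g$.

We apply Lemma \ref{lm:frame} to this triple. Maximal split tori are conjugate, so we may assume that $E\in\ag$. Then $\ag_0=\ag\cap\gr\g$ lies in $\p\subset\g$. The forms $\chi_1,\dots,\chi_r$ are a basis of $\ag_0^*$, and
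\begin{equation}\label{eq:rel}
\chi_0=\sum a_i\chi_i\ \text{ on }\ag_0,\qquad a_i>0,\quad\sum a_i=1 .
\end{equation}
By duality, we may assume that the type is (A), (C) or (D); the exceptional algebra found below is self-dual.

Suppose that $r=1$. In type (A), $\Lambda$ and $V/T$ are then lines, so $\p=\R I+\kk$. In type (C), $\g=\p$ and $V=\Lambda\oplus W$ is decomposable. Both are impossible. Thus $r\ge2$, and no root vanishes on $\ag_0$. The centralizer of $\ag_0$ in $\g$ is therefore the sum of $\ag_0$ and a compact algebra.

\subsection{Resonances}
Identify $V$ with $\gr V$ by an $\ag_0$-invariant splitting. Choose a basis of $\g$, adapted to $\p$, consisting of $\ag_0$-weight vectors whose leading terms are $\ag$-weight vectors. If each basis vector equals its leading term, then $\g=\gr\g$ is extendable. So some basis vector has a further component. The $\ag$-weight of this component differs from that of the leading term by a nonzero multiple of $\chi_0-\sum a_i\chi_i$.

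In type (D), the multiple is $\pm1$, so $2a_2$ is an integer. This contradicts $0<a_2\le1-a_1<\frac12$.

In types (A) and (C), let the leading term have weight $\frac12(\chi_j-\chi_i)$, and let the further component map $V_{pq}$ to $V_{kl}$. Then
\begin{equation}\label{eq:res}
\chi_k+\chi_l+\chi_i=\chi_p+\chi_q+\chi_j
\end{equation}
is a nontrivial relation on $\ag_0$. Up to numbering, \eqref{eq:rel} must therefore be one of
$$
2\chi_0=\chi_1+\chi_2,\qquad 3\chi_0=2\chi_1+\chi_2,\qquad 3\chi_0=\chi_1+\chi_2+\chi_3 .
$$

\begin{lemma}
The case $2\chi_0=\chi_1+\chi_2$ does not occur.
\end{lemma}

\begin{proof}
Take $H\in\ag_0$ with $\chi_1(H)=0$ and $\chi_2(H)=4$. Its eigenspaces are $V^0,\dots,V^4$ and $\g^{-2},\dots,\g^2$. The leading terms of $\g^1,\g^{-1},\g^2,\g^{-2}$ form the root spaces with indices $10$, $20$, $12$, $21$, respectively. By Lemma \ref{lm:frame}, $V^0$ and $V^4$ are lines, $V^1=\g^1V^0$ and $V^3=\g^{-1}V^4$. Also, $X^2V^0\ne0$ for nonzero $X$ in $\g^1$ or $\g^2$, and $X^2V^4\ne0$ for nonzero $X$ in $\g^{-1}$ or $\g^{-2}$.

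Since $V$ is reducible and indecomposable, $\n\ne0$. We claim that $\g^{\pm1}\subset\n$. Otherwise $\g$ contains an $\mathfrak{sl}_2$-triple whose neutral element acts on $\g$ as $2\operatorname{ad}H$. All its weights on $\n$ are even, so $\n$ meets $\g^0$. But $\g^0$ contains no nonzero nilpotent element.

By symmetry, we may assume that $\g^2\ne0$ or $\g^{\pm2}=0$. Then $V^2=\g^2V^0\oplus U$, where $U$ is the common kernel of $\g^2$ on $V^2$. We have $\dim U=\dim V_{00}$, so $U$ is a line unless $\g^{\pm1}=0$. If both $\g^2$ and $\g^{-2}$ are nonzero, they generate the algebra $\mathfrak{so}(1,k)\subset\p$ of a Lorentz cone. Under it, $V^0+V^2+V^4$ is the sum of $\R^{1,k}$ and the trivial module $U$. So in every case the even part of $\g$ preserves both $U$ and $V^0+\g^2V^0+V^4$.

A product with a factor in $\n$ annihilates every line which it preserves. Hence
$$
\g^1V^3=\g^1\g^{-1}V^4=0,\qquad \g^{-1}V^1=0,\qquad \g^2\g^{-1}V^3=\g^2\g^{-1}\g^{-1}V^4=0 .
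$$
Also, $\g^2\g^1V^1=\g^1\g^2V^1\subset\g^1V^3=0$. Thus $\g^1V^1$ and $\g^{-1}V^3$ lie in $U$. It follows in the same way that $\g^{\mp1}\g^{\pm1}U=0$. As $\g^{-1}$ has no common kernel on $V^3$, and $\g^1$ has none on $V^1$, we get $\g^{\pm1}U=0$.

Let $E'$ be $1$ on $U$, $\frac12$ on $V^1+V^3$, and $0$ on $V^0+\g^2V^0+V^4$. We have shown that $\operatorname{ad}E'$ is $\frac12$ on $\g^{\pm1}$ and $0$ on the even part of $\g$. The element $E'$ is split and commutes with $\ag_0$, but does not lie in $\ag_0$. Hence $E'\notin\g$, and $\g$ is extendable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:red}]
In the two remaining cases, distinct weights, and distinct roots, stay distinct on $\ag_0$. So we may write $\g_{ij}$ for the root spaces of $\g$ itself. One side of \eqref{eq:res} is $3\chi_0$, and the other does not contain $\chi_0$. Since $\g_{0j}=0$, every further component belongs to some $X\in\g_{i0}$ and maps $V_{00}$ to $V_{kl}$, with $k,l\ge1$. In particular, the type is (A).

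If $k\ne l$, then, after exchanging $k$ and $l$ if necessary, some $Y\in\g_{kl}$ satisfies $[Y,X]V_{00}=YXV_{00}=V_{ll}$. We may thus assume that $k=l$. Hence $3\chi_0=2\chi_1+\chi_2$, and some $X\in\g_{20}$ satisfies $XV_{00}=V_{11}$.

The opposite root does not occur, so $X\in\n$. For a nonzero $Y\in\g_{10}$, the product $Y^2X$ would map $V_{00}$ onto itself. For a nonzero $Y\in\g_{12}$, so would $X^2Y^2X$. Thus $\g_{10}=\g_{12}=0$, and the only root spaces are $\g_{20}$ and $\g_{21}$. The space $\g_{20}$ is abelian. If $X'\in\g_{20}$ annihilates $V_{00}$, then $XX'^2V_{22}=X'XX'V_{22}=0$, so $X'=0$. Hence $\g_{20}=\R X$.

We can now choose coordinates $(1:u:v:w:z)$ on $V_{22}\oplus V_{02}\oplus V_{00}\oplus V_{12}\oplus V_{11}$ in which $\ag_0+\n$ is generated by
\begin{equation}\label{eq:enr}
\begin{gathered}
\partial_u+2u\partial_v+3v\partial_z,\qquad \partial_{w_j}+2w_j\partial_z,\\
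u\partial_u+2v\partial_v+\tfrac32\textstyle\sum w_j\partial_{w_j}+3z\partial_z .
\end{gathered}
\end{equation}
The transposed algebra has the same form. Outside the quadric $v=u^2$ and the hyperplane at infinity, the orbits are
$$
z=3uv-2u^3+c\,|u^2-v|^{3/2}+|w|^2 .
$$
At $u=0$, $v=\pm1$, we have $z_{uu}=\mp3c$, $z_{uv}=3$ and $z_{vv}=\frac34c$. So the Hessian is definite exactly when $v<u^2$ and $c>2$. For $n=2$ one may also have $c<-2$, which reduces to $c>2$ on changing the signs of $u$ and $z$.
\end{proof}

\section{The exceptional irreducible case}\label{sect:7}

We keep the notation fixed at the beginning of Section \ref{sect:6}.

\begin{theorem}\label{th:irr}
Suppose that $V$ is absolutely irreducible, and that the orbit $Gx$ lies in an open half-space. Then $M$ is as in {\rm(iv)} of Theorem \ref{th:proj}.
\end{theorem}

Here $\g=\R I\oplus\s$, with $\s$ semisimple. Let $S$ be the group of $\s$, let $\s=\cc+\m$ be a Cartan decomposition, and let $C\subset S$ be the compact group of $\cc$. Averaging $x$ over $C$ gives a fixed vector $v_0\ne0$. As in any absolutely irreducible module, the $C$-fixed vector is unique up to a factor. An ideal which annihilates $v_0$ acts trivially on $V$. So $\s$ has no compact ideal, and $\s_{v_0}=\cc$.

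Take an inner product for which $\cc$ is skew and $\m$ is symmetric, and decompose orthogonally
$$
V=\R v_0\oplus\m v_0\oplus U .
$$
Since $\dim V=\dim\s-\dim\kk+2$ and $\dim\kk\le\dim\cc$, we have $U\ne0$. Near $v_0$, the $G$-orbits have the same codimensions as the $C$-orbits in $U$. Therefore $G$ has no open orbit, and $C$ is transitive on the spheres of $U$, where $\dim U\ge2$.

\begin{lemma}\label{lm:form}
There is an $S$-invariant symmetric form $\langle\,,\rangle$ on $V$ which is positive definite on $\R v_0\oplus U$ and negative definite on its orthogonal complement $\m v_0$.
\end{lemma}

\begin{proof}
If $\s=\s_1\oplus\s_2$, then $V$ is a tensor product and $U=\m_1\otimes\m_2$. This space contains tensors of different ranks, which contradicts transitivity on spheres. So $\s$ is simple.

We show that $V$ is self-dual. Up to automorphisms, the irreducible modules $A$ of a complex simple Lie algebra $\mathfrak l$ which satisfy $\dim A\le\dim\mathfrak l+1$ and are not self-dual are among the following (cf. \cite{SK}): $\mathbb C^k$, $S^2\mathbb C^k$, $\Lambda^2\mathbb C^k$, $\Lambda^3\mathbb C^7$, $\Lambda^3\mathbb C^8$, the half-spin modules of $\mathfrak{so}_{10}$ and $\mathfrak{so}_{14}$, and the $27$-dimensional module of $\mathfrak e_6$. In each of them, $\mathfrak l+\mathbb CI$ has an open orbit. This settles the case where $\s\otimes\mathbb C$ is simple and $\kk\ne0$.

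If $\s=\mathfrak l$ is complex, then $V\otimes\mathbb C=A\otimes\bar A$, with $(\dim A)^2\le2\dim\mathfrak l+2$. In the list, this leaves only $A=\mathbb C^k$, where again there is an open orbit. If $\kk=0$, then $C$ covers a sphere, so $\s$ is $\mathfrak{sl}_2(\R)$, $\mathfrak{sl}_2(\mathbb C)$ or $\mathfrak{sl}_3(\R)$. The first two have only self-dual modules. For the third, $\dim V=10$, and the ternary cubic forms contain no $C$-fixed vector.

Write the invariant bilinear form as the inner product composed with an operator $\iota$. Then $\iota$ commutes with $\cc$ and anticommutes with $\m$, and we may assume that $\iota v_0=v_0$. So $\iota=-1$ on $\m v_0$ and $\iota=1$ on $\m\m v_0$. The latter space projects onto $U$, since $V$ is irreducible. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:irr}]
Regard $\nu$ as a vector. It is independent of $x$, because $M$ is not a quadric. So $T=\s x$ is the orthogonal complement of $\Sigma=\R x+\R\nu$, and $\s\nu\subset T$. Define $A:T\to T$ by $A(Xx)=X\nu$. Then $b=\langle A\cdot,\cdot\rangle$ is positive definite on $T$. Hence $T$ and $\Sigma$ are nondegenerate, and $\nu$ is transversal to the cone over $M$.

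The closed convex cone spanned by $Gx$ contains no line, by irreducibility. For small $t$ of the appropriate sign, $x'=x+t\nu$ lies in its interior, and $\s x'=T$. The group $S$ acts properly on this interior and preserves the characteristic function, so $Sx'$ is closed. The functional $\langle v_0,\cdot\rangle$ is proper on the cone, being proportional to the average of an interior point of the dual cone. So it has a critical point on $Sx'$, which we may take to be $x'$. Then $v_0\in\Sigma$, and $\Sigma=\R v_0+\R u$ for some $u\in U$.

Thus $T=\m v_0\oplus\cc u$. The operator $A$ is a positive scalar on $\cc u$ and has negative eigenvalues on $\m v_0$.

The compact form $\cc+i\m$ preserves the Euclidean space $V_c=\R v_0\oplus i\m v_0\oplus U$. Its orbit through $x$ is an isoparametric hypersurface of a sphere, and the principal curvatures are proportional to the eigenvalues of $A$. By M\"unzner \cite{Mu}, the distinct principal curvatures are $\cot(\theta+j\pi/g)$, $0\le j<g$. None of them is zero, and one of the two signs occurs exactly once. Hence $g\le3$. For $g\le2$ the module $V_c$ is reducible, so $g=3$.

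By Cartan's theorem \cite{Car}, $V_c$ is the space of traceless Hermitian $3\times3$ matrices over $\R,\mathbb C,\mathbb H$ or $\mathbb O$, and the orbits are the common level sets of $\tr y^2$ and $\tr y^3$. We may take $\Sigma$ to be the diagonal. The eigenspaces of $A$ are then the three off-diagonal spaces, and $V$ arises by multiplying two of them by $i$. This is the space described in (iv).

For $x=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$, the normal $\nu$ is proportional to $\operatorname{diag}(\lambda_2-\lambda_3,\lambda_3-\lambda_1,\lambda_1-\lambda_2)$. So the eigenvalues of $A$ on the entries $12$, $23$, $31$ are proportional to
$$
\frac{\lambda_3}{\lambda_1-\lambda_2},\qquad\frac{\lambda_1}{\lambda_2-\lambda_3},\qquad\frac{\lambda_2}{\lambda_3-\lambda_1}.
$$
The form $\langle\,,\rangle$ has the signs $+,-,-$ on these entries. Hence $b$ is definite if and only if $\lambda_1>0>\lambda_2>\lambda_3$, up to the sign of $x$ and the exchange of $\lambda_1$ and $\lambda_2$. This also proves the converse assertion for (iv).
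\end{proof}

\section{Completion of the proofs of the main theorems}\label{sect:8}

\begin{proof}[Proof of Theorem \ref{th:proj}]
The hyperquadric is (C), with $\Omega=\R_+$. For any other $M$, let $\g$ be as in Section \ref{sect:6}. Being complete in the invariant metric, $M$ is a whole orbit of $G$, so $Gx$ lies in an open half-space.

If $\g$ is extendable, Theorem \ref{th:triple} gives (i) or (ii). If not, then $V$ is either reducible or absolutely irreducible, and Theorems \ref{th:red} and \ref{th:irr} give (iii) or (iv). The converse was verified in the proofs of these three theorems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:centro}]
By Section \ref{sect:2}, the hypersurfaces in question are the open parts of the level sets of the potentials of hyperbolic and elliptic triples. Lemma \ref{lm:convex} (i) gives (i), with $F=e^{-\varphi}$. Theorem \ref{th:triple} gives (ii)--(iv).
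\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equi}]
Paraboloids and hyperboloids arise from a half-line and from a Lorentz cone, respectively. So assume that $M$ is not a quadric. Write the affine space as $\{s=1\}\subset V$, and let $\g$ now consist of those linear fields tangent to the cone over $M$ which preserve $\R s$. Put $sX=\chi(X)s$ and $\tau=\tr-(n+2)\chi$. The unimodular fields are transitive and the isotropy is compact, so $\tau=0$ on $\g$.

No other covector has the character $\chi$, apart from multiples of $s$, since $M$ lies in no hyperplane. Hence the normalizer of $\g$ preserves $\R s$, and Section \ref{sect:6} applies to this $\g$ without change. The algebra \eqref{eq:enr} preserves only the hyperplane at infinity, and it does not preserve volume. So $\g$ is extendable, and $\tau$ is a multiple of $f$ on $\hat\g$.

Apply Lemma \ref{lm:A} or \ref{lm:B} to $\R s\subset V^*$, using the elliptic perturbation $\nu_\epsilon$. In the case of Lemma \ref{lm:B}, the unimodular fields fix a constant transversal vector $e$. Then the orbit containing $M$ is a complete parabolic affine hypersphere, hence a quadric, which we have excluded. In the case of Lemma \ref{lm:A}, we have $\tau(E)\ne0$. So $f$ is a multiple of $\tau$ and vanishes on nilpotent elements. This excludes type (E).

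In Lemma \ref{lm:frame} we have $r\ge2$, since $r=1$ gives a quadric. As $s(x)\ne0$, the character $\chi$ is one of the $\chi_p$. The coefficient of $\chi_p$ in $\tau$ is negative, and all the other coefficients are positive. Comparison with $f$ gives $p=0$. So the triple is of type (B), with $t=s$. Thus $M$ is an open part of a level set of $F(y-Q(z))$, which is an orbit of a unimodular group of automorphisms of the domain $\{y-Q(z)\in\Omega\}$. The characteristic function is constant on such an orbit.

Conversely, the characteristic function of this domain has the form $1/F(y-Q(z))$ for a power function $F$. Its level sets are locally strongly convex, and the unimodular automorphisms are transitive on each of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:DV}]
The assertion is clear for an ellipsoid. On a level set of $F(y-Q(z))$, the vector field $\xi=(y-Q(z),0)$ is transversal, and its derivatives along the level set are tangent to it. It is invariant under a transitive unimodular group, so it is a constant multiple of the affine normal. At $z=0$, the map $d\xi$ is the projection $(\dot y,\dot z)\mapsto(\dot y,0)$. Hence the shape operator has one nonzero eigenvalue, of multiplicity $\dim\Omega-1$, and the eigenvalue $0$, of multiplicity $\dim Z$.
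\end{proof}

\end{document}
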